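\documentclass[a4paper,reqno]{amsart}
\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\B}{\mathbb B}
\newcommand{\cB}{\overline{\mathbb B}}
\newcommand{\D}{\mathcal D}
\newcommand{\MA}{M\!A}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Singularities of hypersurfaces with prescribed curvature]{Singularities of convex hypersurfaces with prescribed curvature in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the singular set of the Minkowski problem in $(n+1)$-dimensional Minkowski space, for $n\geq3$. In a flat spacetime of dimension $3+1$ or $4+1$ with closed hyperbolic Cauchy hypersurfaces, we prove that it is a finite union of disjoint simple closed geodesics. In the same dimensions, for every boundary value $\varphi$ in the Zygmund class, it is a uniformly locally finite family of geodesics. Moreover the domain of dependence defined by $\varphi$ is foliated by smooth entire graphs of constant Gauss--Kronecker curvature if and only if $\varphi$ has no corner.

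We then consider all dimensions. For Zygmund data the singular set has codimension at least two, and this is optimal for odd $n$. Local solutions of the Monge--Amp\`ere equation satisfy no such bound, and it can fail for H\"older data.

Finally, we prove that the boundary of a convex set in $\Hyp^4$ with pinched positive Gauss--Kronecker curvature is regular outside a locally finite family of geodesics, with no assumption at infinity.
\end{abstract}

\maketitle

\section{Introduction}

A closed convex hypersurface of Euclidean space is smooth as soon as its Gauss--Kronecker curvature is a smooth positive function of the normal vector. This is the regularity part of the classical Minkowski problem, and it holds in every dimension \cite{CY,Pog}. The same problem can be posed for convex spacelike hypersurfaces of Minkowski space $\R^{n,1}$, whose Gauss map takes values in $\Hyp^n$. In the Klein model $\B$ of $\Hyp^n$, the support function $u$ of a hypersurface with curvature $\psi$ satisfies
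\begin{equation}\label{MA}\tag{MA}
\det D^2u(z)=\frac1{\psi(z)}\,(1-|z|^2)^{-\frac{n+2}2},\qquad u|_{\partial\B}=\varphi .
\end{equation}
The boundary value records the lightlike support hyperplanes, hence the (closed) \emph{domain of dependence}
\[
\D_\varphi=\{p\in\R^{n,1}:\langle p,(\xi,1)\rangle\leq\varphi(\xi)\text{ for all }\xi\in\partial\B\}.
\]

For $n=2$ there are no singularities. Barbot, B\'eguin and Zeghib \cite{BBZ} found smooth solutions in flat spacetimes with compact Cauchy surfaces. After work of Li \cite{Li} and of Guan, Jian and Schoen \cite{GJS}, Bonsante and Seppi \cite{BS} treated all bounded lower semicontinuous $\varphi$. They showed that $\D_\varphi$ is foliated by surfaces of constant curvature, and that these have bounded principal curvatures exactly when $\varphi$ is in the Zygmund class. The foliation was extended to all regular domains other than wedges by Bonsante, Seppi and Smillie \cite{BSS}. Regularity in \cite{BS,BSS} rests on the Aleksandrov--Heinz theorem, which is false for $n\geq3$.

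In higher dimension the solution is smooth if $\varphi$ is smooth \cite{Li}. However, the boundary values which arise from spacetimes with compact Cauchy hypersurfaces are rough. Bonsante and Fillastre \cite{BF} solved the problem in these spacetimes in a generalized sense (see also \cite{Abl} for an affine version). They also gave an example in dimension $3+1$ where the solution is not smooth. This does not happen if one prescribes constant scalar curvature instead \cite{Smi}.

One is thus led to study the \emph{singular set} $\Sigma\subset\Hyp^n$ of the generalized solution, namely the set of points near which $u$ is not smooth. By results of Caffarelli \cite{Caf1,Caf2}, $\Sigma$ is a union of convex sets of dimension less than $n/2$, on each of which $u$ is affine. The difficulty is to know how many such sets there are. For local solutions of Monge--Amp\`ere equations the answer was given by Mooney \cite{Moo}: the singular set has zero $(n-1)$-dimensional measure, and its dimension can be arbitrarily close to $n-1$. As far as we know, no better bound was available for \eqref{MA}, even in the cocompact case.

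The purpose of this paper is to show that the singularities of \eqref{MA} are much more rigid. Let $\Gamma<\SO_0(n,1)$ be a torsion-free cocompact lattice. An affine deformation of $\Gamma$, given by a cocycle $\tau:\Gamma\to\R^{n,1}$, preserves a domain of dependence $\D_{\varphi_\tau}$. The quotient of its interior is a maximal globally hyperbolic flat spacetime \cite{Bon}.

\begin{theorem}\label{thm:compact}
Let $n=3$ or $4$, and let $\psi$ be a smooth positive function on $\Hyp^n/\Gamma$. For every cocycle $\tau$, the singular set of the solution of \eqref{MA} with $\varphi=\varphi_\tau$ projects to a finite union of pairwise disjoint simple closed geodesics of $\Hyp^n/\Gamma$.
\end{theorem}

The union may be empty, but need not be. The group plays no essential role: what matters is the Zygmund regularity of the boundary value, measured by an invariant seminorm $\|\varphi\|$ (Subsection \ref{sub:zygmund}). Let us call a geodesic $\ell$ of $\Hyp^n$ \emph{sharp} if $\partial\D_\varphi$ contains a spacelike Euclidean ball of dimension $n-1$ which lies, for every $x\in\ell$, in the support hyperplane with normal $x$. In other words, $\ell$ is dual to a flat facet of the initial singularity.

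\begin{theorem}\label{thm:discrete}
Let $n=3$ or $4$, let $\varphi$ be in the Zygmund class, and let $\psi:\Hyp^n\to[a,b]$ be smooth, with $0<a\leq b<\infty$. Then $\Sigma$ is a union of pairwise disjoint sharp geodesics. The number of those which meet a ball of radius $1$ is bounded in terms of $a$, $b$ and $\|\varphi\|$. Conversely, any given sharp geodesic is contained in $\Sigma$ if $a$ is large enough.
\end{theorem}

This allows us to decide when the foliation of \cite{BBZ,BS} exists in these dimensions. We say that $\varphi$ has a \emph{corner} at $\xi\in\partial\B$ if there are an affine function $A$ and a constant $c>0$ such that $A(\xi)=\varphi(\xi)$ and
\[
\varphi(\eta)\geq A(\eta)+c\,|\eta-\xi|\qquad\text{for all }\eta\in\partial\B\text{ near }\xi .
\]

\begin{theorem}\label{thm:foliation}
Let $n=3$ or $4$ and let $\varphi$ be in the Zygmund class. The following are equivalent:
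\begin{itemize}
\item[i)] The function $\varphi$ has no corner.
\item[ii)] The boundary of $\D_\varphi$ contains no spacelike Euclidean ball of dimension $n-1$.
\item[iii)] For every $K>0$ there is a smooth convex spacelike entire graph of constant Gauss--Kronecker curvature $K$ with domain of dependence $\D_\varphi$.
\item[iv)] The graphs in iii) exist and foliate the interior of $\D_\varphi$.
\end{itemize}
\end{theorem}

These three theorems are false for every $n\geq5$. Nevertheless, one dimension is always gained over the local theory. Let $\Lambda\subset\partial\B$ be the set of ideal points of the convex sets which make up $\Sigma$.

\begin{theorem}\label{thm:dimension}
Let $n\geq3$, let $\varphi$ be in the Zygmund class, and let $\psi$ be smooth and bounded between two positive constants. Then the Hausdorff dimensions of $\Sigma$ and $\Lambda$ satisfy
\[
\dim\Sigma\leq n-2,\qquad \dim\Lambda\leq\lceil n/2\rceil-2 .
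\]
The first bound is attained for every odd $n$, and the second for every $n$.
\end{theorem}

The Zygmund class is contained in $C^\alpha$ for every $\alpha<1$, and it cannot be replaced by any of these spaces. Indeed, for $n=3$ and every $\alpha<1$, we construct $\varphi\in C^\alpha$ and a constant $\psi$ for which $\dim\Sigma>1$.

Our method also applies to convex hypersurfaces of hyperbolic space. Their existence with prescribed curvature was studied by Labourie \cite{Lab} in dimension three, and by Rosenberg and Spruck \cite{RS} for smooth asymptotic data. In $\Hyp^4$ we need no hypothesis at infinity.

\begin{theorem}\label{thm:hyperbolic}
Let $X\subset\Hyp^4$ be a closed convex set with nonempty interior. Suppose that $\partial X$ has Gauss--Kronecker curvature $\psi$ in the generalized sense, where $\psi:\Hyp^4\to[a,b]$ is smooth and $a>0$. Then $\partial X$ is smooth and strictly convex outside a family of pairwise disjoint complete geodesics. The number of those which meet a ball of radius $1$ is bounded in terms of $a$.
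\end{theorem}

\subsection*{Ingredients in the proofs}
Isometries of $\R^{n,1}$ preserve both the equation and the seminorm $\|\varphi\|$. Hence the solution belongs to one compact family, whichever point of $\Hyp^n$ it is viewed from. Bonsante and Seppi used this in \cite[Section 5]{BS} to bound principal curvatures. We use it to make Caffarelli's dimension bound stable: from every point of view, the set where $u$ almost touches a support plane is close to a subspace of dimension less than $n/2$.

The main observation concerns two singular sets whose support planes are close. Each of them almost touches the support plane of the other, and this remains true \emph{at all scales} at infinity. The reason is that a translation along a geodesic stretches the sphere at infinity and the values of $\varphi$ by the same factor, so that it does not change slopes. For $n\leq4$ it follows that distinct singular geodesics cannot be close and have close support planes. In general it follows that $\Lambda$ is a finite union, locally in $\Hyp^n$, of sets which look low-dimensional at every scale. These are then covered as in the work of Mattila and Vuorinen \cite{MV}. Singular sets of dimension at least two are handled by Mooney's argument \cite{Moo}.

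In the opposite direction we need to produce singularities. This is usually done with explicit barriers modelled on Pogorelov's example \cite{Pog,Caf2,BF}. We prove instead, by an iteration of De Giorgi type, that any convex function whose sublevel sets have small enough volume acts as a barrier.

\subsection*{Discussions and possible developments}
Some questions are not settled here.
\begin{itemize}
\item For even $n\geq6$ we do not know whether the bound $n-2$ is attained.
\item For $n\geq5$ our cocompact examples only give singular sets of dimension at least $\lceil n/2\rceil-1$. We do not know the optimal bound in the cocompact case.
\item It would be interesting to determine which cocycles admit a sharp geodesic, and to treat de Sitter and anti-de Sitter spacetimes.
\end{itemize}

\subsection*{Organization of the paper}
Section \ref{sec:prel} collects the background. The bounds of Theorem \ref{thm:dimension} are proved in Section \ref{sec:dimension}, and the barrier criterion in Section \ref{sec:barrier}. Section \ref{sec:low} contains the proofs of Theorems \ref{thm:compact}, \ref{thm:discrete} and \ref{thm:foliation}, and Section \ref{sec:hyp} that of Theorem \ref{thm:hyperbolic}. The examples are constructed in Appendix \ref{app}.

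\section{Preliminaries}\label{sec:prel}

Throughout the paper $n\geq3$, the function $\psi$ is smooth with values in $[a,b]\subset(0,\infty)$, and
\[
k=\lceil n/2\rceil-1
\]
is the largest integer smaller than $n/2$. The Lebesgue measure of a set $T$ is $|T|$.

\subsection{Support functions}
Let $\langle x,y\rangle=x_1y_1+\dots+x_ny_n-x_{n+1}y_{n+1}$. We identify a point $z$ of the closed unit ball $\cB\subset\R^n$ with the vector $(z,1)$, and we identify $\B$ with the hyperboloid $\Hyp^n$ by radial projection. Put $\omega(z)=\sqrt{1-|z|^2}$. A function $u$ on $\cB$ has a $1$-homogeneous extension $U$ to the closed future cone, which is convex if $u$ is. The restriction of $U$ to $\Hyp^n$ is $\bar u=u/\omega$. The affine functions on $\cB$ are the functions
\[
A_p(z)=\langle p,(z,1)\rangle,\qquad p\in\R^{n,1}.
\]
An isometry with linear part $\gamma$ and translation part $q$ replaces $U$ by $U\circ\gamma^{-1}+\langle q,\cdot\rangle$.

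To \emph{centre the model at} $x\in\Hyp^n$ means to apply a linear isometry which takes $x$ to the origin of $\B$. For $\xi\in\partial\B$ put $m_x(\xi)=-\langle x,\xi\rangle$. In the model centred at $x$, the value of $u$ at $\xi$ becomes $u(\xi)/m_x(\xi)$. Since $-2\langle\xi,\eta\rangle=|\xi-\eta|^2$ on $\partial\B$, the chordal distance $|\cdot|_x$ in that model satisfies
\begin{equation}\label{eq:chordal}
|\xi-\eta|=\sqrt{m_x(\xi)\,m_x(\eta)}\;|\xi-\eta|_x .
\end{equation}

Let $\ell$ be a geodesic with endpoints $\xi_\pm$. We denote by $\pi_\ell$ the orthogonal projection onto the spacelike subspace $\{\xi_+,\xi_-\}^\perp$. Let $\eta\in\partial\B\setminus\{\xi_\pm\}$, and let $x$ be the foot of the perpendicular from $\eta$ to $\ell$. Then $\eta=\pi_\ell\eta+|\pi_\ell\eta|\,x$, and one obtains
\begin{equation}\label{eq:proj}
m_x(\eta)=|\pi_\ell\eta|=\frac{|\eta-\xi_+|\,|\eta-\xi_-|}{|\xi_+-\xi_-|}.
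\end{equation}
In the model centred at $x$, the geodesic $\ell$ is a diameter and $\eta$ is orthogonal to it.

\subsection{Monge--Amp\`ere equations}
We denote by $\MA_v$ the Monge--Amp\`ere measure of a convex function $v$. Equations and inequalities involving $\det D^2v$ refer to this measure. It is weakly continuous under locally uniform convergence. If $\det D^2v\geq f^n$ and $\det D^2w\geq g^n$ with $f,g\geq0$, then $\det D^2(v+w)\geq(f+g)^n$. The following facts can be found in \cite{Fig,Gut}.

\begin{theorem}\label{thm:basic}
Let $v,w$ be convex functions on an open convex set $\Omega\subset\R^n$.
\begin{itemize}
\item[(a)] Let $O\subset\Omega$ be bounded and open, with $v,w$ continuous on $\overline O$. If $\MA_v\leq\MA_w$ in $O$ and $v\geq w$ on $\partial O$, then $v\geq w$ in $O$.
\item[(b)] If $\Omega$ is bounded and $\det D^2v\geq\lambda>0$, then $\lambda|\Omega|^2\leq C_n(\sup v-\inf v)^n$.
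\item[(c)] If $\Omega$ is bounded and $v=0$ on $\partial\Omega$, then $|\min v|^n\leq C_n|\Omega|\,\MA_v(\Omega)$.
\end{itemize}
\end{theorem}

We also need the following results of Caffarelli \cite{Caf1,Caf2}. For (a) see also \cite{Moo}, and for (b) and (c) see \cite{Fig}.

\begin{theorem}\label{thm:caffarelli}
Let $v$ be convex on an open convex set $\Omega\subset\R^n$. Let $A\leq v$ be affine, and put $F=\{v=A\}$.
\begin{itemize}
\item[(a)] If $\det D^2v\geq\lambda>0$, then $\dim F<n/2$.
\item[(b)] If $\det D^2v$ is locally bounded between positive constants and $F$ has more than one point, then $F$ has no extreme point in $\Omega$.
\item[(c)] If $\det D^2v$ is a smooth positive function of $(z,v,Dv)$ and $F$ is a single point, then $v$ is smooth and strictly convex near that point.
\end{itemize}
\end{theorem}

\subsection{Generalized solutions}\label{sub:solutions}
Let $\varphi$ be continuous. Its convex envelope $h$ is continuous on $\cB$, equals $\varphi$ on $\partial\B$, and is the support function of $\D_\varphi$.

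\begin{lemma}\label{lem:existence}
The problem \eqref{MA} has a unique convex solution $u\in C(\cB)$, and
\begin{equation}\label{eq:CT}
h-a^{-1/n}\omega\leq u\leq h .
\end{equation}
\end{lemma}
\begin{proof}
Multiply the right-hand side by the characteristic function of $\{|z|<r\}$. It becomes a finite measure, so the Dirichlet problem has a solution $u_r$ \cite{Gut}. Since $\det D^2(-\omega)=\omega^{-(n+2)}$, Theorem \ref{thm:basic}(a) shows that $u_r$ satisfies \eqref{eq:CT} and decreases with $r$. Its limit as $r\to1$ is a solution. Uniqueness follows from Theorem \ref{thm:basic}(a).
\end{proof}

The equation says that the area measure $\omega\,\MA_u$ is $1/\psi$ times the hyperbolic volume. It is therefore invariant under isometries of $\R^{n,1}$, provided $\psi$ is transported by the linear part \cite{BF}.

The hypersurface defined by $u$ is
\[
S=\partial\{p\in\R^{n,1}:A_p\leq u\}=\{p:\min\nolimits_{\cB}(u-A_p)=0\}.
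\]
It is the graph of the Legendre transform of $u$, a convex $1$-Lipschitz function on $\R^n$. For $p\in S$ we define the \emph{face} of $p$ and its set of ideal points by
\[
F_p=\{z\in\cB:u(z)=A_p(z)\},\qquad \Lambda_p=F_p\cap\partial\B .
\]
By Theorem \ref{thm:caffarelli} there are two possibilities.
\begin{itemize}
\item The set $\Lambda_p$ is empty, that is, $p$ is in the interior of $\D_\varphi$. Then $F_p$ is a point of $\B$, near which $u$ is smooth and strictly convex. Hence $S$ is smooth and spacelike near $p$.
\item The set $\Lambda_p$ is nonempty, that is, $p\in\partial\D_\varphi$. Then $F_p$ is the convex hull of $\Lambda_p$ and has dimension at most $k$. The hypersurface $S$ has a lightlike support hyperplane at $p$.
\end{itemize}
We call a face \emph{singular} if it has more than one point. Near a point of a singular face $u$ cannot be $C^2$, because its Hessian would be degenerate. Thus $\Sigma$ is the union of the sets $F_p\cap\B$ over all singular faces, and $\Lambda$ is the union of the corresponding sets $\Lambda_p$. Note that $u=h$ on $\Sigma$, and that every open segment on which $u$ is affine lies in $\Sigma$.

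Suppose that a smooth convex spacelike entire graph has curvature function $\psi$ and domain of dependence $\D_\varphi$. Its support function is finite on $\cB$ with boundary value $\varphi$, so its Gauss map is onto $\Hyp^n$ and its support function solves \eqref{MA}. Such a graph therefore coincides with $S$.

\subsection{The Zygmund class}\label{sub:zygmund}
A function $\varphi$ on $\partial\B$ is in the \emph{Zygmund class} if it is the restriction of a bounded continuous function on $\R^n$ satisfying
\[
|\varphi(z+y)+\varphi(z-y)-2\varphi(z)|\leq C|y| .
\]
We will use this condition only through the finiteness of
\[
\|\varphi\|=\sup_{x\in\Hyp^n}\ \inf_{p\in\R^{n,1}}\ \sup_{\eta\in\partial\B}\frac{|\varphi(\eta)-A_p(\eta)|}{m_x(\eta)} .
\]
This seminorm is invariant under isometries. If $\|\varphi\|<M$, then $\varphi$ is within $M$ of an affine function, wherever the model is centred.

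\begin{lemma}\label{lem:zygmund}
If $\varphi$ is in the Zygmund class, or if $\varphi=\varphi_\tau$, then $\|\varphi\|<\infty$.
\end{lemma}
\begin{proof}
Let $x$ be the point at distance $\log(1/r)$ from the origin in the direction $\xi$. Then
\[
m_x(\eta)=r+\tfrac14(r^{-1}-r)|\eta-\xi|^2\geq c\,(r+r^{-1}|\eta-\xi|^2)
\]
for a universal $c>0$. Let $\varphi_r$ be the convolution of a Zygmund function $\varphi$ with an even mollifier at scale $r$. The Zygmund condition gives $|\varphi-\varphi_r|\leq Cr$ and $|D^2\varphi_r|\leq C/r$. Hence the affine function $A$ tangent to $\varphi_r$ at $\xi$ satisfies $|\varphi-A|\leq C m_x$ on $\partial\B$.

The function $\varphi_\tau$ is continuous \cite{Bon,BF}. Its extension satisfies $\Phi=\Phi\circ\gamma^{-1}+\langle\tau_\gamma,\cdot\rangle$ for $\gamma\in\Gamma$. So the infimum in the definition of $\|\varphi_\tau\|$ is a locally bounded $\Gamma$-invariant function of $x$, and it is bounded by cocompactness.
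\end{proof}

\section{The dimension of the singular set}\label{sec:dimension}

In this section we prove the two inequalities of Theorem \ref{thm:dimension}. We fix $M>\|\varphi\|$. In Subsection \ref{sub:almost} we study the points where $u$ almost touches a support plane. The set $\Lambda$, and with it the faces of dimension one, are treated in Subsection \ref{sub:ideal}. The remaining faces are treated in Subsection \ref{sub:higher}.

\subsection{Almost contact sets}\label{sub:almost}

\begin{lemma}\label{lem:key}
For every $\epsilon>0$ there is $\delta=\delta(\epsilon,n,M,a,b)\in(0,1]$ with the following property, valid wherever the model is centred. If $A_p\leq u$ and $(u-A_p)(0)\leq\delta$, then the set
\[
\{z\in\cB:(u-A_p)(z)\leq\delta\}
\]
is contained in the $\epsilon$-neighbourhood of a $k$-dimensional linear subspace of $\R^n$.
\end{lemma}
\begin{proof}
By \eqref{eq:CT} there is an affine function $A$ with $|u-A|\leq M':=M+a^{-1/n}$. The affine function $A_p-A$ is at most $M'$ on $\cB$ and at least $-M'-1$ at the origin. It is therefore at least $-3M'-2$ on $\cB$. Thus $v=u-A_p$ satisfies
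\[
0\leq v\leq4M'+2,\qquad \det D^2v\geq1/b .
\]

Suppose that the statement fails. Then there are convex functions $v_j$ with these two properties such that $Z_j=\{v_j\leq1/j\}$ contains $0$ and is not in the $\epsilon$-neighbourhood of any $k$-dimensional linear subspace. Along a subsequence, $v_j\to v$ locally uniformly in $\B$, and $Z_j$ converges to a compact convex set $Z\ni0$. The set $Z$ is in no $k$-dimensional linear subspace, so $\dim(Z\cap\B)\geq k+1\geq n/2$. But $v\geq0$, $v=0$ on $Z\cap\B$, and $\det D^2v\geq1/b$. This contradicts Theorem \ref{thm:caffarelli}(a).
\end{proof}

\subsection{Ideal points of singular faces}\label{sub:ideal}
For $R>0$, let $P_R$ be the set of $p\in S$ such that $F_p$ is singular and meets the closed hyperbolic ball of radius $R$ about the origin. It is bounded, because $u$ is locally Lipschitz. Let $\Lambda^R=\bigcup_{p\in P_R}\Lambda_p$.

\begin{prop}\label{prop:box}
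The upper box dimension of $\Lambda^R$ is at most $k-1$.
\end{prop}
\begin{proof}
Fix $\epsilon<e^{-R}/2$ and let $\delta$ be given by Lemma \ref{lem:key}. Split $P_R$ into finitely many sets of Euclidean diameter at most $e^{-R}\delta$. Let $P$ be one of them, and put $E=\bigcup_{p\in P}\Lambda_p$.

\emph{Step 1.} Let $\xi\in\Lambda_p$ and $\eta\in\Lambda_{p'}$, with $p,p'\in P$. The affine function $A_{p'}-A_p$ is nonpositive at $\xi$, and it equals $\varphi-A_p$ at $\eta$. Hence
\begin{equation}\label{eq:slope}
0\leq(\varphi-A_p)(\eta)\leq e^{-R}\delta\,|\eta-\xi| .
\end{equation}

\emph{Step 2.} Let $\xi\in\Lambda_p$ with $p\in P$, and let $r\in(0,1]$. Choose $x_0\in\Hyp^n$ in $F_p$ at distance at most $R$ from the origin, so that $e^{-R}\leq m_{x_0}\leq e^R$. The point
\[
x=r\,x_0+\frac{r^{-1}-r}{2\,m_{x_0}(\xi)}\,\xi
\]
lies on the geodesic ray from $x_0$ to $\xi$, hence in $F_p$. For $\eta\in\partial\B$ with $|\eta-\xi|\leq r$ we have
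\begin{equation}\label{eq:weight}
e^{-R}r\ \leq\ m_x(\eta)=r\,m_{x_0}(\eta)+\frac{(r^{-1}-r)|\eta-\xi|^2}{4\,m_{x_0}(\xi)}\ \leq\ 2e^Rr .
\end{equation}
Let $E'=\{\eta\in E:|\eta-\xi|\leq r\}$, and centre the model at $x$. The function $u-A_p$ now vanishes at the origin. By \eqref{eq:slope} and \eqref{eq:weight}, it is at most $\delta$ on $E'$. By Lemma \ref{lem:key}, $E'$ lies within $\epsilon$ of a $k$-dimensional linear subspace. Being a subset of the unit sphere, it is covered by $C_n\epsilon^{1-k}$ subsets of diameter at most $\epsilon$ for $|\cdot|_x$. By \eqref{eq:chordal} and \eqref{eq:weight}, these have diameter at most $2e^R\epsilon r$ in the original model.

\emph{Step 3.} We have shown that every subset of $E$ of diameter at most $r\leq1$ is covered by $C_n\epsilon^{1-k}$ subsets of diameter at most $2e^R\epsilon r$. By iteration, the upper box dimension of $E$ is at most
\[
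\frac{\log(C_n\epsilon^{1-k})}{-\log(2e^R\epsilon)} .
\]
The same bound holds for $\Lambda^R$, which is a finite union of such sets $E$. It remains to let $\epsilon\to0$.
\end{proof}

Since $\Lambda=\bigcup_{R\in\mathbb N}\Lambda^R$, we get $\dim\Lambda\leq k-1=\lceil n/2\rceil-2$. Moreover, every one-dimensional face $F_p$ with $p\in P_R$ lies in the image of $\Lambda^R\times\Lambda^R\times[0,1]$ under the Lipschitz map $(\xi,\eta,t)\mapsto t\xi+(1-t)\eta$. We deduce the following.

\begin{cor}\label{cor:lines}
The union of the one-dimensional faces has Hausdorff dimension at most $2k-1\leq n-2$.
\end{cor}

\subsection{Faces of higher dimension}\label{sub:higher}
The next lemma is local. It is a version of the argument of Mooney \cite{Moo}, and we include the proof.

\begin{lemma}\label{lem:mooney}
The union of the faces of dimension at least two meets $\B$ in a set of Hausdorff dimension at most $n-2$.
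\end{lemma}
\begin{proof}
Let $E_j$ be the set of points $z$ with $|z|\leq1-1/j$ such that some face $F_p$ contains a triangle with vertex $z$ and area at least $1/j$. It suffices to bound the dimension of each $E_j$.

Take such $z$ and $p$, and let $\Pi$ be the linear plane parallel to the triangle. Let $0<\rho<1/(2j)$, and consider the convex sets
\[
T=\{y\in\B:(u-A_p)(y)<\rho^2\},\qquad T'=\{y\in\B:(u-A_p)(y)+|y-z|^2<\rho^2\}.
\]
Theorem \ref{thm:basic}(b) gives $|T|\leq C\rho^n$. The Rogers--Shephard inequality \cite{RoSh} states that, for a convex body, the area of a section parallel to $\Pi$ times the volume of the projection to $\Pi^\perp$ is at most $C_n$ times the volume of the body. So the projection of $T$ to $\Pi^\perp$ has volume at most $Cj\rho^n$. As $T'\subset T\cap B(z,\rho)$, we get $|T'|\leq Cj\rho^{n+2}$.

Let $v(y)=u(y)+|y|^2$. The set $T'$ is a sublevel set of $v$ minus an affine function, of depth $\rho^2$. By Theorem \ref{thm:basic}(c),
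\[
\MA_v(B(z,\rho))\geq\MA_v(T')\geq c\,\rho^{2n}/|T'|\geq c\,\rho^{n-2}/j .
\]
The measure $\MA_v$ is finite on $\{|y|\leq1-1/(2j)\}$. Hence a family of disjoint balls of radius $\rho$ centred on $E_j$ has at most $C_j\rho^{2-n}$ elements. This proves that $\dim E_j\leq n-2$.
\end{proof}

Corollary \ref{cor:lines} and Lemma \ref{lem:mooney} give $\dim\Sigma\leq n-2$. The optimality statements of Theorem \ref{thm:dimension} are proved in Appendix \ref{app}.

\section{Existence of singularities}\label{sec:barrier}

We now give a condition which forces the solution to stay above a given affine function. In this section $\varphi$ is only assumed to be continuous, and $\vol$ denotes hyperbolic volume.

\begin{prop}\label{prop:barrier}
Let $G:\cB\to[0,\infty)$ be a continuous convex function with $A_p+G\leq\varphi$ on $\partial\B$. Suppose that there are $L>0$ and $\sigma>n/2$ such that
\begin{equation}\label{eq:volume}
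\vol\big(B\cap\{\bar G\leq\delta\}\big)\leq L\,\delta^\sigma
\end{equation}
for every $\delta>0$ and every ball $B\subset\Hyp^n$ of radius $2$. Then there is $a_0=a_0(n,L,\sigma)$ such that, if $\psi\geq a_0$,
\[
u\geq A_p+G/2 .
\]
In that case every geodesic at whose two endpoints $\varphi=A_p$ is contained in $\Sigma$.
\end{prop}

The exponent $n/2$ cannot be lowered, in view of Theorem \ref{thm:basic}(b). Up to increasing $L$, it is enough to check \eqref{eq:volume} for small $\delta$.

\begin{proof}
After a translation we may assume $p=0$, so that $G\leq h$. Let $a=\inf\psi$ and put
\[
\theta_j=\tfrac12+2^{-j-1},\qquad d_j=\sup_{\Hyp^n}\,(\theta_j\bar G-\bar u)_+ .
\]
The sequence $d_j$ is nonincreasing, and $d_0\leq a^{-1/n}$ by \eqref{eq:CT}. We must show that $d_j\to0$.

Suppose that $d_{j+1}>0$. Centre the model at a point where $\theta_{j+1}\bar G-\bar u>\frac34d_{j+1}$. Then $g=\theta_{j+1}G-u$ satisfies $g\leq d_{j+1}\omega$ and $g(0)>\frac34d_{j+1}$. The open set $O=\{g>d_{j+1}/2\}$ contains $0$ and lies in $\{\omega>1/2\}$, which is a hyperbolic ball of radius less than $2$. On $O$ we have
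\[
2^{-j-2}G=(\theta_jG-u)-g<d_j .
\]
So $O$ is contained in the convex set $T=\{\omega>1/2\}\cap\{G<2^{j+2}d_j\}$. By \eqref{eq:volume},
\[
|T|\leq\vol(T)\leq L\,(2^{j+3}d_j)^\sigma .
\]

By John's lemma, $T$ lies in an ellipsoid of volume at most $n^n|T|$. Let $Q$ be the convex quadratic polynomial which vanishes on the boundary of this ellipsoid and has $\det D^2Q=2^{n+2}/a$. Then
\[
-C_n(|T|^2/a)^{1/n}\leq Q\leq0\qquad\text{on }T .
\]
The convex function $\theta_{j+1}G+Q-d_{j+1}/2$ is at most $u$ on $\partial O$. Its Monge--Amp\`ere measure is at least that of $u$ in $O$. By Theorem \ref{thm:basic}(a) it is at most $u$ at the origin, which gives $d_{j+1}/4\leq|Q(0)|$. With $\gamma=2\sigma/n>1$ we obtain
\[
d_{j+1}\leq C_0\,2^{\gamma j}d_j^\gamma,\qquad C_0=C(n,\sigma)\,(L^2/a)^{1/n}.
\]
This also holds trivially if $d_{j+1}=0$. Let $\kappa=2^{-\gamma/(\gamma-1)}<1$. If $a$ is large then $C_0d_0^{\gamma-1}\leq\kappa$, and induction gives $d_j\leq\kappa^jd_0$.

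For the last assertion, on such a geodesic we have $A_p\leq u\leq h\leq A_p$.
\end{proof}

Condition \eqref{eq:volume} will always be verified by means of the next lemma.

\begin{lemma}\label{lem:slab}
Let $w_1,\dots,w_m$ be a basis of a spacelike subspace of $\R^{n,1}$, with Gram determinant $\Delta$. For every ball $B\subset\Hyp^n$ of radius $2$,
\[
\vol\{x\in B:|\langle w_i,x\rangle|\leq\epsilon_i\text{ for all }i\}\leq C_n\,\Delta^{-1/2}\,\epsilon_1\cdots\epsilon_m .
\]
\end{lemma}
\begin{proof}
Centre the model at the centre of $B$, and write $w_i=(w_i',t_i)$. On $B$ the hyperbolic volume is comparable to Lebesgue measure. On the set considered we have $|w_i'\cdot z-t_i|\leq\epsilon_i$. Finally $w_i'\cdot w_j'=\langle w_i,w_j\rangle+t_it_j$, so the Euclidean Gram determinant of the vectors $w_i'$ is at least $\Delta$.
\end{proof}

\begin{cor}\label{cor:ball}
Suppose that $\D_\varphi$ contains a spacelike Euclidean ball of dimension $m>n/2$ with centre $p$. If $\inf\psi$ is large enough, then $A_p\leq u$, and every geodesic at whose endpoints $\varphi=A_p$ is contained in $\Sigma$.
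\end{cor}
\begin{proof}
Let $\rho$ be the radius of the ball, and let $w_1,\dots,w_m$ be an orthonormal basis of its direction. The ball is contained in $\D_\varphi$ exactly when $A_p+G\leq\varphi$ on $\partial\B$, where $G=\rho\,(\sum_iA_{w_i}^2)^{1/2}$. By Lemma \ref{lem:slab}, condition \eqref{eq:volume} holds with $\sigma=m$.
\end{proof}

\section{Dimensions $3+1$ and $4+1$}\label{sec:low}

In this section $n=3$ or $4$, so that $k=1$ and every singular face is a complete geodesic. We assume that $\|\varphi\|<M$, and we let $\delta$ be the constant of Lemma \ref{lem:key} for $\epsilon=1/4$.

\subsection{Singular geodesics}

\begin{lemma}\label{lem:cone}
Let $p\in S$, and let $\ell$ be a geodesic with an endpoint $\xi\in\Lambda_p$. Let $\eta\in\partial\B$ be distinct from the endpoints of $\ell$, and let $x\in\Hyp^n$ be the foot of the perpendicular from $\eta$ to $\ell$. If $\bar u(x)-\langle p,x\rangle\leq\delta$, then
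\[
(\varphi-A_p)(\eta)\geq\delta\,|\pi_\ell\eta| .
\]
\end{lemma}
\begin{proof}
Centre the model at $x$. By Lemma \ref{lem:key} the set $\{u-A_p\leq\delta\}$ lies within $1/4$ of a line through the origin. It contains $\xi$, so it cannot contain the orthogonal unit vector $\eta$. By \eqref{eq:proj}, this is the required inequality in the original model.
\end{proof}

We state the separation argument in a form which will be used again in Section \ref{sec:hyp}.

\begin{lemma}\label{lem:separation}
Let $\delta,R>0$. Consider a family of geodesics of $\Hyp^N$ which meet the ball of radius $1$ about the origin. Suppose that to each of them, $\ell$, is attached a vector $p_\ell\in\R^{N,1}$ of Euclidean norm at most $R$. Suppose moreover that
\[
\langle p_{\ell'}-p_\ell,\eta\rangle\geq\delta\,|\pi_\ell\eta|
\]
whenever $\ell,\ell'$ are in the family and $\eta$ is an endpoint of $\ell'$. Then the cardinality of the family is bounded in terms of $N$, $\delta$ and $R$.
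\end{lemma}
\begin{proof}
Orient the geodesics. Their endpoints satisfy $|\xi_+-\xi_-|\geq1$, since they meet the ball of radius $1$. Let $\ell\neq\ell'$ have endpoints with $|\xi_\pm'-\xi_\pm|\leq1/2$, and say $\xi_+'\neq\xi_+$. Put $w=p_{\ell'}-p_\ell$. Exchanging the roles of $\ell$ and $\ell'$ in the hypothesis gives $\langle w,\xi_+\rangle\leq0$. Using \eqref{eq:proj},
\[
\tfrac\delta2\,|\xi_+'-\xi_+|\leq\delta\,|\pi_\ell\xi_+'|\leq\langle w,\xi_+'-\xi_+\rangle\leq|w|\,|\xi_+'-\xi_+| ,
\]
where $|w|$ is the Euclidean norm. Hence $|w|\geq\delta/2$. The triples $(p_\ell,\xi_+,\xi_-)$ thus form a uniformly separated subset of a bounded set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
If two distinct singular geodesics met at a point of $\B$, a support plane of $u$ at that point would touch along both. Its face would have dimension at least two, which is impossible. So they are pairwise disjoint.

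Let $\ell=F_p$ be a singular geodesic. Lemma \ref{lem:cone} applies to every $\eta$, and gives
\begin{equation}\label{eq:sharp}
\varphi(\eta)-A_p(\eta)\geq\delta\,|\pi_\ell\eta|\qquad\text{for all }\eta\in\partial\B .
\end{equation}
This says that $\D_\varphi$ contains the ball with centre $p$ and radius $\delta$ in the directions orthogonal to the plane spanned by $\ell$. As $h=A_p$ on $\ell$, this ball lies in the support hyperplanes whose normals are the points of $\ell$. So $\ell$ is sharp.

Given a ball of radius $1$ in $\Hyp^n$, centre the model at its centre. Translate so that $|u|\leq M+a^{-1/n}$. For each singular geodesic $\ell$ meeting the ball choose $p_\ell$ with $F_{p_\ell}=\ell$. By convexity of $u$, these vectors are bounded in terms of $M$ and $a$. At an endpoint of $\ell'$ we have $\varphi=A_{p_{\ell'}}$, so \eqref{eq:sharp} is the hypothesis of Lemma \ref{lem:separation}. This bounds the number of geodesics.

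Finally, let $\ell$ be sharp and let $p$ be the centre of the corresponding ball. Then $h=A_p$ on $\ell$, hence $\varphi=A_p$ at its endpoints. As $n-1>n/2$, Corollary \ref{cor:ball} shows that $\ell\subset\Sigma$ for large $a$.
\end{proof}

\subsection{Spacetimes with compact Cauchy hypersurfaces}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
By Lemma \ref{lem:zygmund}, the proof of Theorem \ref{thm:discrete} applies to $\varphi_\tau$. By uniqueness, $S$ is invariant under the affine deformation of $\Gamma$. Hence $\Sigma$ is a $\Gamma$-invariant, locally finite family of disjoint complete geodesics. Its image in $\Hyp^n/\Gamma$ is therefore a compact embedded one-dimensional submanifold with geodesic components.
\end{proof}

For constant curvature $\psi\equiv K$, write $t=K^{-1/n}$ and denote the solution by $u_t$. Put also $u_0=h$. Theorem \ref{thm:basic}(a) gives, for any continuous $\varphi$,
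\begin{equation}\label{eq:monotone}
u_t-(t'-t)\,\omega\leq u_{t'}\leq u_t\quad(0\leq t\leq t'),\qquad u_t\leq\max\varphi-t\,\omega .
\end{equation}
We can now describe how the singularities appear as $K$ grows.

\begin{cor}\label{cor:threshold}
In the setting of Theorem \ref{thm:compact}, let $L_K\subset\Hyp^n/\Gamma$ be the singular set for $\psi\equiv K$. Then $L_K$ is nondecreasing in $K$, and $\bigcup_KL_K$ is the projection of the union of all sharp geodesics. There is $K_*\in(0,\infty]$ such that the hypersurface of curvature $K$ is a smooth spacelike entire graph exactly when $K<K_*$. One has $K_*=\infty$ if and only if no closed geodesic is sharp.
\end{cor}
\begin{proof}
If $u_{t'}=h=A_p$ on a geodesic and $t\leq t'$, the same holds for $u_t$ by \eqref{eq:monotone}. So $L_K$ is nondecreasing, and its union is given by Theorem \ref{thm:discrete}. In particular every sharp geodesic projects to a closed one.

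Centre the model at any point and translate so that $|\varphi|\leq M$. Then $u_t(0)\leq M-t<h(0)$ if $t>2M$. Hence $L_K$ is empty for small $K$. Suppose next that $K_j$ decreases to $K>0$ and that every $L_{K_j}$ is nonempty. These finite unions of closed geodesics are nested, so they have a common component. By \eqref{eq:monotone} the solution for $K$ is affine along its lifts, so $L_K\neq\emptyset$. Thus $L_K$ is empty exactly for $K$ in an interval $(0,K_*)$.

If $L_K$ is empty, the part of $S$ in the interior of $\D_{\varphi_\tau}$ is a smooth spacelike hypersurface with compact quotient. It is complete, hence an entire graph, hence equal to $S$. If $L_K$ is nonempty, $S$ has a lightlike support hyperplane at one of its points.
\end{proof}

\subsection{Foliations by hypersurfaces of constant curvature}
Without a group action, $S$ may contain a lightlike ray even though $\Sigma$ is empty. Corners account for both kinds of degeneration.

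\begin{lemma}\label{lem:corner}
If $p\in S$ and $\xi\in\Lambda_p$, then $\varphi$ has a corner at $\xi$.
\end{lemma}
\begin{proof}
Let $\ell$ be the diameter with endpoints $\xi$ and $\xi_-=(-\xi,1)$. Its points in $\Hyp^n$ are $x_s=\frac12(e^s\xi+e^{-s}\xi_-)$. The function $U-\langle p,\cdot\rangle$ is convex and $1$-homogeneous, and it vanishes at $\xi$. So its value at $x_s$ is at most $Ce^{-s}$.

As $\eta\to\xi$, the foot of the perpendicular from $\eta$ to $\ell$ is $x_s$ with $s\to+\infty$. By Lemma \ref{lem:cone} and \eqref{eq:proj}, we get $(\varphi-A_p)(\eta)\geq\frac\delta2|\eta-\xi|$ for $\eta$ near $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:foliation}]
The implication iv)$\Rightarrow$iii) is trivial.

\emph{Step 1:} iii)$\Rightarrow$ii). Suppose that $\partial\D_\varphi$ contains a spacelike ball of dimension $n-1$ with centre $p$. For large $K$, Corollary \ref{cor:ball} gives $A_p\leq u$. Since $p\in\partial\D_\varphi$, equality holds at some point of $\partial\B$. So $p\in S$, and $S$ has a lightlike support hyperplane at $p$. By Subsection \ref{sub:solutions}, the graph required in iii) does not exist for this $K$.

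\emph{Step 2:} ii)$\Rightarrow$i). Suppose that $\varphi$ has a corner at $\xi$, with affine function $A_p$ and constant $c$. Put $p'=p+t(\xi,1)$, so that $A_{p'}(\eta)=A_p(\eta)-\frac t2|\eta-\xi|^2$ on $\partial\B$. For large $t$ we have $\varphi(\eta)-A_{p'}(\eta)\geq c|\eta-\xi|$ on the whole of $\partial\B$. If $v\in\R^n$ is orthogonal to $\xi$ and $|v|\leq c$, then $v\cdot\eta\leq c|\eta-\xi|$. Hence the points $p'+(v,0)$ belong to $\D_\varphi$. They form a spacelike ball of dimension $n-1$ in the lightlike support hyperplane with normal $\xi$.

\emph{Step 3:} i)$\Rightarrow$iv). Let $S_t$ be the hypersurface with support function $u_t$, for $t>0$. By Lemma \ref{lem:corner}, $\Lambda_p$ is empty for every $p\in S_t$. So $u_t$ is smooth, and $S_t$ is a smooth spacelike entire graph in the interior of $\D_\varphi$.

Let $q$ be an interior point of $\D_\varphi$. By \eqref{eq:monotone}, the function $t\mapsto\min(u_t-A_q)$ is continuous and tends to $-\infty$. It is positive at $t=0$. Hence it vanishes for some $t>0$, which means that $q\in S_t$.

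Suppose finally that $q\in S_t\cap S_{t'}$ with $t<t'$. Then $A_q\leq u_{t'}\leq u_t$, with equality at some $z\in\B$. It follows that $0\leq D^2u_{t'}(z)\leq D^2u_t(z)$. This is impossible, since $\det D^2u_{t'}>\det D^2u_t$.
\end{proof}

\begin{remark}
Steps 1 and 2 hold in every dimension, but Step 3 does not. Let $n\geq5$, $m=\lfloor n/2\rfloor+1$ and $\varphi(\xi)=(\xi_1^2+\dots+\xi_m^2)^{1/2}$. This function is Lipschitz, and it is smooth outside its zero set, which is a sphere of positive dimension. So it has no corner. By Corollary \ref{cor:ball}, the solution is nevertheless singular for large $K$.
\end{remark}

\section{Convex hypersurfaces in hyperbolic four-space}\label{sec:hyp}

We use the Klein model of $\Hyp^4$. At a point $z$ of a smooth hypersurface with Euclidean unit normal $\nu$, the hyperbolic Gauss--Kronecker curvature $\psi$ and the Euclidean one $K_E$ are related by
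\begin{equation}\label{eq:klein}
K_E=\psi\left(\frac{1-(z\cdot\nu)^2}{1-|z|^2}\right)^{5/2}\geq\psi .
\end{equation}
The boundary of a convex set has curvature $\psi$ \emph{in the generalized sense} if its Euclidean curvature measure, that is the area of the Gauss image, has this density with respect to Euclidean area. This notion is invariant under hyperbolic isometries.

\begin{proof}[Proof of Theorem \ref{thm:hyperbolic}]
Locally $\partial X$ is the graph of a convex function $v$ for which $\det D^2v$ is a smooth positive function of $(z,v,Dv)$. By Theorem \ref{thm:caffarelli}, a support hyperplane which touches $X$ does so either at a single point, near which $\partial X$ is smooth and strictly convex, or along a complete geodesic. As in the proof of Theorem \ref{thm:discrete}, these singular geodesics are pairwise disjoint. We have to bound their number. Below, $c$ and $C$ denote positive universal constants, and $a'=\min(a,1)$.

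\emph{Step 1: an inequality for caps.} Let $Y$ be the closure of $X$ in a Klein model with any centre. The Euclidean curvature measure of $\partial Y$ is at least $a'$ times its area. Inside the open ball this follows from \eqref{eq:klein}. On the unit sphere it holds because each point of $Y$ there is its own outer normal.

Consider the part of $Y$ within distance $w$ of a Euclidean support hyperplane, and let $T$ be the interior of its projection to that hyperplane. Over $T$, the boundary of $Y$ includes the graph of a convex function $v$ with $0\leq v\leq w$. The measure $\MA_v$ dominates the area of the Gauss image, so $\det D^2v\geq a'$. By Theorem \ref{thm:basic}(b),
\begin{equation}\label{eq:cap}
a'\,|T|^2\leq Cw^3 .
\end{equation}

\emph{Step 2: singular geodesics are sharp.} Let $\ell$ be a singular geodesic, contained in the support hyperplane $p^\perp$. Here $p$ is a unit spacelike vector with $\langle p,\cdot\rangle\leq0$ on $X$. Let $\eta$ be an ideal point of $X$ other than the endpoints of $\ell$. Centre the model at the foot of the perpendicular from $\eta$ to $\ell$, so that $\ell$ is the $z_1$-axis and $p^\perp=\{z_4=0\}$, with $Y\subset\{z_4\geq0\}$. By \eqref{eq:proj}, the last coordinate of $\eta$ becomes
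\[
g=-\langle p,\eta\rangle/|\pi_\ell\eta| .
\]
It is positive, because the face of $p^\perp$ is $\ell$. The body $Y$ contains the triangle $\Delta$ with vertices $\eta$ and $\pm(1,0,0,0)$, whose shape is fixed.

Let $w$ be the minimal width of $Y$. By John's lemma $Y$ contains a ball of radius $cw$. Suppose that $w\leq1/10$, and apply \eqref{eq:cap} to the whole of $Y$ in the direction of minimal width. The projection of $Y$ contains a ball of radius $cw$. It also contains the projection of $\Delta$, which has area at least $c$. So $|T|\geq cw$, and \eqref{eq:cap} gives $w\geq ca'$. In all cases $Y$ contains a ball of radius $ca'$.

Suppose now that $g\leq1/10$, and apply \eqref{eq:cap} to $Y\cap\{z_4\leq g\}$. This set contains $\Delta$. It also contains the homothetic copy $gY$, hence a ball of radius $ca'g$. So $|T|\geq ca'g$, and \eqref{eq:cap} gives $g\geq c\,a'^3$. We have proved that, with $\delta=c\,a'^3$,
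\[
-\langle p,\eta\rangle\geq\delta\,|\pi_\ell\eta|\qquad\text{for every ideal point }\eta\text{ of }X .
\]

\emph{Step 3: counting.} Centre the model at the centre of a ball of radius $1$. For each singular geodesic $\ell$ meeting this ball, choose $p_\ell$ as in Step 2. The hyperplane $p_\ell^\perp$ meets the ball, so $p_\ell$ has universally bounded Euclidean norm. At an endpoint $\eta$ of $\ell'$ we have $\langle p_{\ell'},\eta\rangle=0$. Step 2 is therefore the hypothesis of Lemma \ref{lem:separation}, which completes the proof.
\end{proof}

In particular, the convex boundary of a compact hyperbolic four-manifold, if it has smooth positive Gauss--Kronecker curvature in the generalized sense, is smooth outside finitely many closed geodesics.

\appendix
\section{Examples}\label{app}

In all the examples $\psi$ is a large constant. We write $\lesssim$ for inequalities which hold up to a constant independent of $\delta$ and of the ball $B$ in \eqref{eq:volume}.

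\subsection{Singular subspaces in the cocompact case}
We use bending along intersecting hypersurfaces, as in \cite{JM} and in the example of \cite{BF}. The orthogonal group of $x_1^2+\dots+x_n^2-\sqrt2\,x_{n+1}^2$ over $\mathbb Z[\sqrt2]$ gives a cocompact lattice of isometries of $\Hyp^n$. It contains the reflections $r_i$ in the hyperplanes $P_i=\{x_i=0\}$, for $i\leq n$. Let $\Gamma<\SO_0(n,1)$ be a torsion-free normal subgroup of finite index. If $\gamma\in\Gamma$ and $\gamma P_i$ meets $P_i$, then $\gamma r_i\gamma^{-1}r_i\in\Gamma$ has a fixed point and is trivial. So $\Gamma P_i$ is a locally finite family of disjoint hyperplanes.

Let $m=\lfloor n/2\rfloor+1$ and $V=P_1\cap\dots\cap P_m$, which has dimension $k$. For $i\leq m$, a hyperplane $P\in\Gamma P_i$ other than $P_i$ is disjoint from $V$. Let $\nu_P$ be its unit normal pointing away from $V$. The locally finite sum
\[
H(x)=\sum_{i=1}^m\Big(\tfrac12|x_i|+\sum_{P\in\Gamma P_i\setminus\{P_i\}}\langle\nu_P,x\rangle_+\Big)
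\]
is convex. When a hyperplane of one of the families is crossed, $H$ changes by the linear form given by the unit normal in the direction of crossing. This rule is $\Gamma$-invariant, so $H-H\circ\gamma^{-1}=\langle\tau_\gamma,\cdot\rangle$ for a cocycle $\tau$.

The difference between $H$ and the support function of $\D_{\varphi_\tau}$ is $\Gamma$-invariant, hence bounded on $\Hyp^n$. So in the Klein model $H$ has boundary value $\varphi_\tau$. It follows that $\varphi_\tau\geq\frac12(\xi_1^2+\dots+\xi_m^2)^{1/2}$, with equality on the ideal boundary of $V$. Corollary \ref{cor:ball}, with $p=0$, gives $V\subset F_0$ for large $\psi$.

Hence $\Lambda$ contains a sphere of dimension $k-1$, and the second bound of Theorem \ref{thm:dimension} is attained. (The seminorm $\|\varphi_\tau\|$ is finite; the Lipschitz function $(\xi_1^2+\dots+\xi_m^2)^{1/2}$ gives the same conclusion without a group.) For $n=3,4$ the example shows that closed singular geodesics do occur. For $n\geq5$ we have $k\geq2$, so Theorems \ref{thm:compact} and \ref{thm:discrete} fail.

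\subsection{Singular sets of codimension two}
Let $n=2k+1$. Write $\R^{n,1}=V_1\oplus V_2$, where $V_1$ and $V_2$ are timelike subspaces of dimension $k+1$. Let $(y_i,t_i)\in\R^k\times\R$ be the component of a vector in $V_i$, in orthonormal time-oriented coordinates of $V_i$. Let $\varphi$ be the restriction to $\partial\B$ of
\[
H=(|y_1|-t_1)_++(|y_2|-t_2)_+ .
\]
It is Lipschitz, hence in the Zygmund class.

Given unit vectors $e_1,e_2\in\R^k$, consider the linear function $A=\frac12\sum_i(y_i\cdot e_i-t_i)$ and the convex function
\[
G=H-A=\tfrac12\sum_{i=1}^2\Big(\big||y_i|-t_i\big|+|y_i|-y_i\cdot e_i\Big)\geq0 .
\]
It vanishes at the null vectors $\xi_i=(e_i,1)\in V_i$. We claim that $G$ satisfies \eqref{eq:volume} with $\sigma=k+1>n/2$, and with $L$ independent of $e_1,e_2$. By Proposition \ref{prop:barrier}, all the geodesics joining the ideal boundaries of $V_1$ and $V_2$ are then singular for large $\psi$. As $V_1\cap V_2=0$, they sweep out an embedded copy of $S^{k-1}\times S^{k-1}\times\R$. This has dimension $2k-1=n-2$, so the first bound of Theorem \ref{thm:dimension} is attained.

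To prove the claim, let $\delta$ be small and let $x\in\Hyp^n$ satisfy $G(x)\leq\delta$. Denote by $y_i^\perp\in\R^{k-1}$ the component of $y_i$ orthogonal to $e_i$. Then
\begin{equation}\label{eq:join}
|t_i-y_i\cdot e_i|\leq4\delta,\qquad|y_i^\perp|^2\leq4\delta\,|y_i| .
\end{equation}
The $2k$ linear forms $t_i-y_i\cdot e_i$ and $y_i^\perp$ have the timelike plane spanned by $\xi_1,\xi_2$ as common kernel. So they are given by a basis of a spacelike subspace. By compactness, the Gram determinant of every subfamily is bounded below independently of $e_1,e_2$.

Moreover $x=n_1+n_2+O(\delta)$, where $n_i=(y_i,|y_i|)\in V_i$ is null. The ideal boundaries of $V_1$ and $V_2$ are disjoint, so $|y_1||y_2|\lesssim-\langle n_1,n_2\rangle$. From $\langle x,x\rangle=-1$ we deduce
\[
|y_1|\,|y_2|\lesssim1+\delta\,(|y_1|+|y_2|).
\]
Let $N\geq1$ be the last coordinate of the centre of $B$. On $B\cap\{G\leq\delta\}$ the sum $|y_1|+|y_2|$ is comparable to $N$. By symmetry it suffices to consider the part where $|y_1|\geq|y_2|$. There $|y_2|\lesssim N^{-1}+\delta$, and \eqref{eq:join} gives
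\[
|y_1^\perp|^2\lesssim\delta N,\qquad|y_2^\perp|^2\lesssim\delta\,(N^{-1}+\delta).
\]
If $\delta N\leq1$, Lemma \ref{lem:slab} applied to all $2k$ forms bounds the volume by a multiple of
\[
\delta^2\,(\delta N)^{\frac{k-1}2}(\delta/N)^{\frac{k-1}2}=\delta^{k+1}.
\]
If $\delta N\geq1$, then $|y_2^\perp|\lesssim\delta$. We apply the lemma without the forms $y_1^\perp$, and again obtain $\delta^{k+1}$. This proves the claim.

\subsection{H\"older boundary values}
Let $n=3$ and $1<\beta<4/3$. As in the examples of \cite{Moo}, we use a Cantor set. Define $r$ by $4r^{\beta-1}=1$. Starting from $[-1/2,1/2]$, repeatedly replace each interval by four equally spaced subintervals of ratio $r$, including the two extreme ones. Let $\mu$ be the natural probability measure on the resulting Cantor set. Let $E$ be the subset obtained by keeping only the two middle subintervals at each step. It has dimension $(\beta-1)/2$.

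Every interval of the construction which contains a point $t\in E$ has a subinterval on each side of $t$. Hence $\mu([t,t+\rho])$ and $\mu([t-\rho,t])$ are at least $c\rho^{\beta-1}$ for $\rho\leq2$. Let $v$ be a convex function with $v''=\mu$, and let $A_t$ be its tangent at $t$. Then, for some $c>0$,
\[
v(s)-A_t(s)\geq c\,|s-t|^\beta\qquad(t\in E,\ |s|\leq1).
\]
We set $\varphi(\xi)=v(\xi_1)+|\xi_2|^{2-\beta}$, which belongs to $C^{2-\beta}$. For $t\in E$ let
\[
G(z)=c\,|z_1-t|^\beta+\frac{|z_2|^\beta}{w^{\beta-1}},\qquad w=1-z_1^2-z_3^2=\omega^2+z_2^2 .
\]
The function $|z_2|^\beta/w^{\beta-1}$ is convex in $(z_2,w)$ and nonincreasing in $w$, and $w$ is concave in $z$. So $G$ is convex. It extends continuously to $\cB$, and $A_t(\xi_1)+G(\xi)\leq\varphi(\xi)$ on $\partial\B$. Moreover $\varphi=A_t$ at the endpoints of the chord $\{z_1=t,\ z_2=0\}$.

Suppose that $G(z)\leq\delta\omega$ with $\delta<1/2$. If $|z_2|>\omega$, then $w<2z_2^2$, which gives the contradiction $1\leq2\delta|z_2|^{\beta-1}$. So $w\leq2\omega^2$, and $|z_2|^\beta\leq2\delta\,\omega^{2\beta-1}$. The point $x=(z,1)/\omega$ of $\Hyp^3$ therefore satisfies
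\[
|x_1-t\,x_4|\lesssim\delta^{1/\beta}\omega^{1/\beta-1},\qquad|x_2|\lesssim\delta^{1/\beta}\omega^{1-1/\beta}.
\]
On a ball of radius $2$ the function $\omega$ varies by a bounded factor. The two linear forms above are spacelike and orthogonal, with Gram determinant $1-t^2\geq3/4$. By Lemma \ref{lem:slab}, condition \eqref{eq:volume} holds uniformly in $t$, with $\sigma=2/\beta>3/2$.

By Proposition \ref{prop:barrier}, for large $\psi$ the singular set contains $\{z\in\B:z_1\in E,\ z_2=0\}$. Its dimension is thus at least $1+(\beta-1)/2>1$. The H\"older exponent $2-\beta$ can be taken arbitrarily close to $1$.

\end{document}
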